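# The elliptic Gustafson–Rakha summation from Liouville's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the elliptic Gustafson–Rakha summation, which was conjectured by Spiridonov and proved by Rosengren. When two variables move with their product fixed, the sum is an elliptic function without poles, hence constant. This allows the variables to be deleted one at a time, until a single term remains. No addition formula for theta functions and no previously known summation is used.

## 1. The theorem and what is new

Let $|p|<1$ and $q\neq0$. Put

$$
\theta(a)=\prod_{j\ge0}(1-p^ja)(1-p^{j+1}/a),\qquad (a)_k=\theta(a)\theta(aq)\cdots\theta(aq^{k-1}),
$$

and $(a_1,\dots,a_r)_k=(a_1)_k\cdots(a_r)_k$. For $z\in(\mathbb C^*)^n$ and $x\in\mathbb Z_{\ge0}^n$, write

$$
Z=z_1\cdots z_n,\qquad zq^x=(z_1q^{x_1},\dots,z_nq^{x_n}),\qquad \Delta(z)=\prod_{i<j}z_i\,\theta(z_j/z_i),
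$$

$$
t_x(z)=\frac{\Delta(zq^x)}{\Delta(z)}\prod_{i<j}q^{x_ix_j}(z_iz_j)_{x_i+x_j}\prod_{i=1}^n\frac{(z_ib_1,z_ib_2,z_ib_3,z_ib_4)_{x_i}}{z_i^{x_i}\prod_{j=1}^n(qz_i/z_j)_{x_i}}.
$$

**Theorem** ([5, Theorem 3.1]). *Let $n\ge1$ and $N\ge0$. Suppose that no denominator vanishes and that the parameters are balanced, meaning*

$$
q^{N-1}b_1b_2b_3b_4Z^2=1. \tag{1}
$$

*Then*

$$
\sum_{\substack{x_1,\dots,x_n\ge0\\x_1+\dots+x_n=N}}t_x(z)=
\begin{cases}
\dfrac{(Zb_1,Zb_2,Zb_3,Zb_4)_N}{Z^N(q)_N}, & n\text{ odd},\\[3mm]
\dfrac{(Z,Zb_1b_2,Zb_1b_3,Zb_1b_4)_N}{(Zb_1)^N(q)_N}, & n\text{ even}.
\end{cases}\tag{2}
$$

**Earlier proofs.** Gustafson and Rakha [3] obtained the case $p=0$ by taking residues in a multiple integral, which they evaluated using two other multiple integrals. Spiridonov [7] conjectured the elliptic case.

The simplest proof I know in the literature is Rosengren's [5], which has two stages. First, the case $N=1$ is proved by induction on $n$, using interpolation based on Weierstrass' addition formula. Then comes an induction on $N$. The right-hand side is factored and expanded as a double sum, the double sum is reindexed, and the inner sum is evaluated by the elliptic partial fraction expansion [8, Example 20.53.3]. This second stage follows [4].

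A note in [5] reports an independent proof by Ito and Noumi. I know of no published account of that proof, so I cannot compare with it.

**What is new.** We prove the full theorem by showing directly that the balanced sum depends on $z_1,z_2$ only through $z_1z_2$. This simplifies the proof in three ways.

- The integer $N$ stays fixed. There is no separate case $N=1$, no induction on $N$ and no double sum.
- Neither Weierstrass' formula nor the partial fraction expansion is needed. We use only Liouville's theorem and properties of $\theta$ that are immediate from its definition. In particular, the Frenkel–Turaev summation [2], which is the case $n=2$, is not assumed.
- The right-hand side need not be known in advance. It is the single term of the sum with $n=1$. The parity of $n$ appears because deleting a variable acts on $(Z,b_1)$ as an involution.

The individual techniques have precedents. The specialization in Lemma 1 is used in [5] for $N=1$. Lemma 2 is an instance of the ellipticity in parameters emphasized by Spiridonov [6]. The pairing of terms in Lemma 3 is used for a different sum by Belousov, Derkachov, Kharchev and Khoroshkin [1, Lemma 1]. No result from these papers is used below.

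## 2. The proof

Since (1) can be solved for $b_4$, it suffices by continuity to prove the theorem when $p,q,b_1,z_1,\dots,z_n$ are nonzero and *independent*: no nontrivial Laurent monomial in them equals $1$. This also covers $p=0$. In the three lemmas $z$ is a variable, and only $p$ and $q$ are assumed independent.

The function $\theta$ is holomorphic on $\mathbb C^*$. Its zeros are the points of $p^{\mathbb Z}$, and they are simple. Moreover,

$$
\theta(pa)=\theta(1/a)=-\theta(a)/a,\qquad\text{so}\qquad (pa)_k=(-a)^{-k}q^{-\binom k2}(a)_k. \tag{3}
$$

Fix $N,b_2,b_3,b_4$, and let $S(z;b_1)$ denote the sum in (2), whether balanced or not. By (3), $\Delta$ is alternating, so $S$ is symmetric in $z$. The summand factors as $t_x=\prod_iA_i\prod_{i<j}B_{ij}$, where

$$
A_i=\frac{(z_ib_1,z_ib_2,z_ib_3,z_ib_4)_{x_i}}{z_i^{x_i}(q)_{x_i}},\qquad
B_{ij}=B_{ji}=\frac{q^{x_j}\theta(q^{x_i-x_j}z_i/z_j)}{\theta(z_i/z_j)}\cdot\frac{q^{x_ix_j}(z_iz_j)_{x_i+x_j}}{(qz_i/z_j)_{x_i}(qz_j/z_i)_{x_j}}.
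$$

**Lemma 1 (deleting a variable).** *For $n\ge2$,*

$$
S(z_1,\dots,z_{n-1},1/b_1;\,b_1)=S(z_1,\dots,z_{n-1};\,1/b_1).
$$

*Proof.* When $z_n=1/b_1$, the factor $(z_nb_1)_{x_n}$ vanishes unless $x_n=0$. In that case $A_n=1$ and

$$
B_{in}=\frac{(z_iz_n)_{x_i}}{(z_i/z_n)_{x_i}}=\frac{(z_i/b_1)_{x_i}}{(z_ib_1)_{x_i}}.
$$

Multiplying $A_i$ by this factor replaces $b_1$ by $1/b_1$. ∎

**Lemma 2 (periodicity).** *Under (1), each $t_x$ is invariant under $(z_i,z_j)\mapsto(pz_i,z_j/p)$, for $i\ne j$.*

*Proof.* First let $z$ be arbitrary. Let $T_i$ be the substitution $z_i\mapsto pz_i$. Put $\beta=b_1b_2b_3b_4$ and $\mu_j=(pq^{1-x_j}/z_j^2)^{x_j}$. By (3), $T_i$ multiplies $A_i$ by

$$
(p\beta q^{2x_i-2}z_i^4)^{-x_i}=\mu_i\,(p^2\beta q^{x_i-1}z_i^2)^{-x_i},
$$

and multiplies each $B_{ij}$ with $j\neq i$ by

$$
\frac{q^{x_j-x_i}\,(-qz_i/z_j)^{x_i}q^{\binom{x_i}2}}{(-z_iz_j)^{x_i+x_j}q^{\binom{x_i+x_j}2}\,\bigl(-qz_j/(pz_i)\bigr)^{x_j}q^{\binom{x_j}2}}=\mu_j\,(q^{x_j}z_j^2)^{-x_i}.
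$$

Hence

$$
t_x(T_iz)=(p^2q^{N-1}\beta Z^2)^{-x_i}\,\mu_1\cdots\mu_n\,t_x(z).
$$

When $p^2q^{N-1}\beta Z^2=1$, the right-hand side does not depend on $i$. For balanced $z$, apply this at the point $T_j^{-1}z$ to get $t_x(T_iT_j^{-1}z)=t_x(z)$. ∎

Call a pair of distinct indices $\{i,j\}$ *resonant* at $z$ if $z_i/z_j\in p^{\mathbb Z}q^{\mathbb Z}$. At a point with no resonant pair, no denominator vanishes, so $S$ is holomorphic there.

**Lemma 3 (poles cancel).** *Suppose that $\{1,2\}$ is the only resonant pair at $\zeta$, and that $\zeta_2=q^m\zeta_1$ with $m\ge0$. Then $S$ extends holomorphically to a neighbourhood of $\zeta$.*

*Proof.* The only denominator factor that can vanish at $\zeta$ is $\theta(q^mz_1/z_2)$. It occurs once in $B_{12}$ if $x_1\ge m$, and does not occur otherwise. So we need only consider the terms with

$$
x=(m+k,\,l,\,x_3,\dots,x_n),\qquad k,l\ge0.
$$

Put $D(z)=\Delta(z)(qz_1/z_2)_m$. Near $\zeta$, this is $z_2-q^mz_1$ times a nonvanishing holomorphic function, so each $Dt_x$ is holomorphic.

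On the hyperplane $z_2=q^mz_1$ we have, for all $a$ and all $h\ge0$,

$$
(az_1)_{m+h}=(az_1)_m(az_2)_h,\qquad q^{x_1x_2}z_1^{-x_1}z_2^{-x_2}=q^{kl}z_1^{-m-k-l}.
$$

Inserting these in the definition of $t_x$ gives, on the hyperplane,

$$
Dt_x=C\,q^{kl}\varphi(k)\varphi(l)\,\Delta(z_2q^k,z_2q^l,z_3q^{x_3},\dots,z_nq^{x_n}), \tag{4}
$$

where $C$ depends on $k,l$ only through $k+l$, and

$$
\varphi(k)=\frac{(z_2b_1,z_2b_2,z_2b_3,z_2b_4)_k\prod_{j=3}^n(z_2z_j)_{k+x_j}}{\prod_{j=1}^n(qz_2/z_j)_k}.
$$

The exchange $k\leftrightarrow l$ permutes the terms under consideration. It changes the sign of (4), because $\Delta$ is alternating. Thus the sum of these $Dt_x$ vanishes on the hyperplane, and its quotient by $D$ is holomorphic near $\zeta$. ∎

**Proof of the theorem.** Take balanced parameters with $p,q,b_1,z_1,\dots,z_n$ independent. For $n\ge2$, we claim that the meromorphic function

$$
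F(w)=S(wz_1,\,z_2/w,\,z_3,\dots,z_n;\,b_1),\qquad w\in\mathbb C^*,
$$

is constant.

Suppose first that $n\ge3$. Each point $\zeta$ of the curve $(wz_1,z_2/w,z_3,\dots,z_n)$ has at most one resonant pair. Indeed, eliminating $w$ between two resonances would put $z_j/z_k$ (with $j\ne k$) or $z_1z_2/(z_jz_k)$ in $p^{\mathbb Z}q^{\mathbb Z}$, for some $j,k\ge3$. This contradicts independence.

If $\zeta$ has a resonant pair, order it so that $\zeta_j=p^rq^m\zeta_i$ with $m\ge0$. Choose a third index $k$. Multiply the $j$th coordinate of the curve by $p^{-r}$ and the $k$th by $p^r$. This changes neither the resonant pairs nor, by Lemma 2, the function $F$. So we may assume $r=0$. By Lemma 3 and symmetry, $F$ has no pole at this point.

Thus $F$ is holomorphic on $\mathbb C^*$. By Lemma 2, $F(pw)=F(w)$, so $F$ is bounded. It is therefore constant by Liouville's theorem.

For $n=2$, Lemma 1 gives $F(w)=S(wz_1,z_2/w,b_1;\,1/b_1)$, a balanced sum in three variables. The argument above used independence only of $p,q$ and the $z_i$, so it applies with $z_3=b_1$. This proves the claim.

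Now compare $w=1$ with $w=b_1z_2$, where the second variable becomes $1/b_1$. By symmetry and Lemma 1,

$$
S(z_1,\dots,z_n;\,b_1)=S(b_1z_1z_2,\,z_3,\dots,z_n;\,1/b_1).
$$

The parameters on the right are again balanced and independent. This step deletes one variable and applies the involution $(Z,b_1)\mapsto(Zb_1,1/b_1)$. After $n-1$ steps we reach a sum in one variable:

$$
S(z_1,\dots,z_n;\,b_1)=
\begin{cases}
S(Z;\,b_1),& n\text{ odd},\\
S(Zb_1;\,1/b_1),& n\text{ even}.
\end{cases}
$$

A sum in one variable consists of the single term $x_1=N$:

$$
S(u;b)=\frac{(ub,ub_2,ub_3,ub_4)_N}{u^N(q)_N}.
$$

This gives both cases of (2). ∎
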